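\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=150mm,textheight=242mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\tfrak}{\mathfrak t}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\nfrak}{\mathfrak n}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dpi}{\mathrm d\pi}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
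\newcommand{\proj}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\SW}{S_{\mathrm W}}

\title[A short proof of the Wehrl-type entropy inequality]{A short proof of the Wehrl-type entropy inequality for compact connected semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Zhang recently showed that, in any irreducible unitary representation of a compact
connected semisimple Lie group, coherent states are the only minimizers of the Wehrl
entropy, together with the corresponding sharp inequalities for all powers $p>0$,
$p\ne1$, of the Husimi function. We give a short proof of the full theorem.
The complexified group sends coherent vectors to multiples of coherent vectors, so one
exchange of the order of integration turns the optimality of a vector into an inequality
between averages of norms. Expanding these norms shows that the vector has minimal
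uncertainty. The entropy functional is never differentiated, no Casimir identity is
needed, and one argument covers the entropy and all the powers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Wehrl entropy of a quantum state is the classical entropy of its Husimi function,
that is, of its expectation values in coherent states. Wehrl \cite{Wehrl} asked whether,
for the Glauber coherent states, this entropy is smallest when the state is itself
coherent. Lieb \cite{Lieb} answered the question affirmatively, and Carlen \cite{Carlen}
showed that there are no other minimizers.

Coherent states exist for many Lie groups \cite{Perelomov}, and the question can be asked
for each of them. Lieb and Solovej settled it for $SU(2)$ \cite{LS2} and for the symmetric
representations of $SU(N)$ \cite{LS}, and Kulikov \cite{Kulikov} settled it for $SU(1,1)$.
These three results allow any convex function in place of $x\log x$; for the cases of
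equality see also \cite{Frank,NRT}. For a general compact semisimple group, Sugita
\cite{Sugita} treated the integer powers $x^p$. The entropy and the remaining powers were
obtained by Zhang \cite{Zhang}, whose proof is, to our knowledge, the only earlier one in
this generality.

\medskip

The purpose of this note is to give a simpler proof of Zhang's theorem. Throughout, $G$ is
a compact connected semisimple Lie group with Haar probability measure $\mathrm dg$, and
$\pi$ is an irreducible unitary representation of $G$ with highest weight $\lambda$ on a
space $V_\lambda$ of dimension $d$. Inner products are linear in the second argument, and
$0\log0=0$. We choose a highest-weight vector $v_\lambda$ of norm one and abbreviate
\[
 v_g=\pi(g)v_\lambda,\qquad u_g=\pi(g)u\qquad(g\in G,\ u\in V_\lambda).
\]
The vectors $e^{\ii\theta}v_h$ with $\theta\in\R$ and $h\in G$ are called
\emph{coherent}. A density matrix $\sigma$ on $V_\lambda$ has Husimi function and Wehrl
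entropy
\[
 Q_\sigma(g)=\ip{v_g}{\sigma v_g},\qquad
 \SW(\sigma)=-d\int_GQ_\sigma(g)\log Q_\sigma(g)\dd g .
\]

Let $X_1,\dots,X_s$ be a basis of the Lie algebra $\gfrak$ of $G$, orthonormal for the
negative of the Killing form, and let $T_j=-\ii\,\dpi(X_j)$. We shall recognize coherent
vectors by the following classical criterion of Delbourgo and Fox \cite{DF}, which says
that they minimize the total variance of the $T_j$. Its short proof is included in
Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:uncertainty}
Every unit vector $u\in V_\lambda$ satisfies
$\sum_j\ip u{T_ju}^2\le\sum_j\ip{v_\lambda}{T_jv_\lambda}^2$,
with equality exactly when $u$ is coherent.
\end{lemma}

The result to be proved is \cite[Theorem~1.2]{Zhang}. We absorb the reversal of the
inequality for $0<p<1$ into the sign of $\Phi$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be one of the functions
\begin{equation}\label{eq:Phi}
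 x^p\quad(p>1),\qquad -x^p\quad(0<p<1),\qquad x\log x .
\end{equation}
Then all unit vectors $u\in V_\lambda$ obey
\[
 \int_G\Phi(|\ip{v_g}u|^2)\dd g\le\int_G\Phi(|\ip{v_g}{v_\lambda}|^2)\dd g,
\]
and the two sides agree exactly when $u$ is coherent.
\end{theorem}

As usual, the statement for mixed states follows by convexity.

\begin{corollary}\label{cor:density}
For $\Phi$ as in \eqref{eq:Phi} and any density matrix $\sigma$ on $V_\lambda$,
\[
 \int_G\Phi(Q_\sigma(g))\dd g\le\int_G\Phi(|\ip{v_g}{v_\lambda}|^2)\dd g,
\]
with equality exactly when $\sigma=\proj{v_h}$ for some $h\in G$. In particular, these
projectors are the only minimizers of $\SW$.
\end{corollary}

Here is the idea, for $\Phi(x)=x^p$ with $p>1$. Let $w$ be a unit vector at which the
functional attains its maximum $M$, let $E=e^{tT_j/2}$, and consider
\[
 \int_G\int_G|\ip{v_g}{Ew_k}|^{2p}\dd g\dd k .
\]
The integral over $g$ is at most $M\norm{Ew_k}^{2p}$, by the definition of $M$.
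The integral over $k$ is \emph{equal} to $M\norm{Ev_g}^{2p}$, because $E$ is self-adjoint
and $Ev_g$ is a multiple of a coherent vector. Therefore
\[
 \int_G\norm{Ev_g}^{2p}\dd g\le\int_G\norm{Ew_g}^{2p}\dd g .
\]
The Husimi function has disappeared, and both integrands are smooth and positive.
Comparing the terms of order $t^2$ and summing over $j$ gives the reverse of the
inequality in Lemma~\ref{lem:uncertainty}, so $w$ is coherent.

\medskip

The plan of perturbing an optimizer in the directions $T_j$, summing over $j$, and
concluding with Lemma~\ref{lem:uncertainty} is Zhang's. He relates it to the method of
Frank and Lieb \cite{FrankLieb}, and he mentions exponential perturbations in
\cite[Remark~3.2]{Zhang}. In \cite{Zhang} the plan is carried out by computing the second
variation of the functional. This takes two Casimir identities, one of them on the Cartan
component of $V_\lambda\otimes V_\lambda$, separate arguments for the powers and the
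entropy, and two appendices that justify differentiation at the zeros of the Husimi
function. Our contribution is to replace all of this by the exchange of integrals above.
Its ingredients are classical. The invariance of the coherent orbit under the complexified
group is well known (see, for example, \cite[Section~3.2]{BCV}). For powers, the exchange
is a form of the mean value property of Poisson integrals on $G_\C/G$, which underlies the
product formula for spherical functions \cite[Chapter~IV]{Helgason}. Applying optimality
inside a double integral is also familiar from Lieb's work on Gaussian kernels
\cite{LiebGauss}.

\medskip

Section~\ref{sec:prelim} proves the two properties of coherent vectors that we use.
Section~\ref{sec:averages} contains the exchange of integrals and the expansion of the
norms, and Section~\ref{sec:proof} puts them together. Only textbook Lie theory is assumed.

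\section{Preliminaries on Lie groups and Lie algebras}\label{sec:prelim}

\subsection{Basic notation}
We write $(\cdot,\cdot)$ for the negative of the Killing form on $\gfrak$ and $|\cdot|$
for its norm. The operators $T(X)=-\ii\,\dpi(X)$, $X\in\gfrak$, are self-adjoint, and
$\pi(g)T(X)\pi(g)^*=T(\Ad(g)X)$. By Schur's lemma, for every unit vector $u$ and every
operator $A$ on $V_\lambda$,
\begin{equation}\label{eq:schur}
 \int_G\ip{u_g}{Au_g}\dd g=\frac{\tr A}d;
 \qquad\text{in particular,}\quad\int_G|\ip{v_g}u|^2\dd g=\frac1d .
\end{equation}

Let $\tfrak$ be the Lie algebra of the maximal torus used to define weights. We regard a
weight $\nu$ as an element of $\tfrak$, so that $T(H)$, $H\in\tfrak$, acts on its weight
space as the scalar $(\nu,H)$. Let $\nfrak^\pm\subset\gfrak_\C$ be the sums of the positive
and of the negative root spaces, and let $\bfrak=\tfrak_\C\oplus\nfrak^+$. We use three
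standard facts \cite[Chapters~IV and~V]{Knapp}.
\begin{enumerate}
\item[(a)] Every $\Ad(G)$-orbit in $\gfrak$ meets $\tfrak$.
\item[(b)] Every weight $\nu$ of $V_\lambda$ has $|\nu|\le|\lambda|$. If $|\nu|=|\lambda|$,
then $\nu$ lies in the Weyl group orbit of $\lambda$, so its weight space is $\C v_h$ for
some $h\in G$.
\item[(c)] Complex conjugation of $\gfrak_\C=\nfrak^-\oplus\bfrak$ with respect to $\gfrak$
maps $\nfrak^-$ onto $\nfrak^+$, and $\dpi(\bfrak)v_\lambda\subset\C v_\lambda$.
\end{enumerate}

\subsection{Two properties of coherent vectors}
For a unit vector $u$, define $\mu(u)\in\gfrak$ by $(\mu(u),X)=\ip u{T(X)u}$ for all
$X\in\gfrak$. Then $\mu(u_g)=\Ad(g)\mu(u)$, and hence
\begin{equation}\label{eq:moment}
 \sum_j\ip{u_g}{T_ju_g}^2=|\mu(u_g)|^2=|\mu(u)|^2\qquad\text{for all }g\in G.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:uncertainty}]
By (a) and \eqref{eq:moment} we may assume that $\mu(u)\in\tfrak$. Let $u=\sum_\nu u^\nu$
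be the orthogonal decomposition of $u$ into weight vectors. Pairing with elements of
$\tfrak$ shows that $\mu(u)$ is the convex combination $\sum_\nu\norm{u^\nu}^2\nu$.
So $|\mu(u)|\le|\lambda|$ by (b). Since Euclidean balls are strictly convex, equality
forces $u=u^\nu$ for a single $\nu$ with $|\nu|=|\lambda|$, and then $u$ is coherent by (b).
Conversely, $(\mu(v_\lambda),\lambda)=|\lambda|^2$ gives $|\mu(v_\lambda)|\ge|\lambda|$,
so $|\mu|=|\lambda|$ at every coherent vector.
\end{proof}

The second property is immediate from the Iwasawa decomposition of $G_\C$.
Here is a direct argument.

\begin{lemma}\label{lem:orbit}
For all $X\in\gfrak$ and $g\in G$ there is $h\in G$ with $e^{T(X)}v_g\in\C v_h$.
\end{lemma}

\begin{proof}
Writing $Y\in\nfrak^-$ as $(Y+\overline Y)-\overline Y$, we see from (c) that
$\gfrak_\C=\gfrak+\bfrak$, and hence that
$\dpi(\gfrak_\C)v_\lambda\subset\dpi(\gfrak)v_\lambda+\C v_\lambda$. Applying $\pi(g)$
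gives $T(X)v_g\in\dpi(\gfrak)v_g+\C v_g$ for every $g$. This says that the vector field
generating the flow $[u]\mapsto[e^{tT(X)}u]$ on the projective space of $V_\lambda$ is
tangent to the orbit $\{[v_g]:g\in G\}$. The orbit is a compact submanifold, so the flow
preserves it.
\end{proof}

\section{Averages under perturbations}\label{sec:averages}

For a continuous function $\Phi:[0,\infty)\to\R$ and any $u\in V_\lambda$, set
\[
 F(u)=\int_G\Phi(|\ip{v_g}u|^2)\dd g .
\]
The next identity is the key step. It moves a perturbation from an arbitrary vector onto
the coherent vectors.

\begin{lemma}\label{lem:exchange}
If $w\in V_\lambda$ and $E=e^{T(X)}$ with $X\in\gfrak$, then
\[
 \int_GF(Ew_k)\dd k=\int_GF\bigl(\norm{Ev_g}\,w\bigr)\dd g .
\]
\end{lemma}

\begin{proof}
Fix $g$, and choose $h$ with $Ev_g\in\C v_h$ by Lemma~\ref{lem:orbit}. As $E$ is
self-adjoint,
\[
 |\ip{v_g}{Ew_k}|=|\ip{Ev_g}{w_k}|=\norm{Ev_g}\,|\ip{v_{k^{-1}h}}w| .
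\]
The map $k\mapsto k^{-1}h$ preserves Haar measure, so
$\int_G\Phi(|\ip{v_g}{Ew_k}|^2)\dd k=F(\norm{Ev_g}\,w)$.
Integrate over $g$ and use Fubini's theorem.
\end{proof}

The only expansion we need concerns norms close to $1$.

\begin{lemma}\label{lem:taylor}
Let $\Psi$ be smooth on $(0,\infty)$ and let $u$ be a unit vector. As $t\to0$,
\[
 \int_G\Psi\bigl(\norm{e^{tT_j/2}u_g}^2\bigr)\dd g
 =C_j(t)+\frac{t^2}2\Psi''(1)\int_G\ip{u_g}{T_ju_g}^2\dd g+O(|t|^3),
\]
where $C_j(t)=\Psi(1)+\Psi'(1)\bigl(d^{-1}\tr e^{tT_j}-1\bigr)$ does not depend on $u$.
\end{lemma}

\begin{proof}
Put $\delta(g)=\norm{e^{tT_j/2}u_g}^2-1=\ip{u_g}{e^{tT_j}u_g}-1$. Then
$\delta(g)=t\ip{u_g}{T_ju_g}+O(t^2)$ uniformly in $g$, and
$\int_G\delta\dd g=d^{-1}\tr e^{tT_j}-1$ by \eqref{eq:schur}. Now integrate
$\Psi(1+\delta)=\Psi(1)+\Psi'(1)\delta+\frac12\Psi''(1)\delta^2+O(|\delta|^3)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

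\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuous function $F$ attains its maximum $M$ on the unit sphere, and it takes the
same value at all coherent vectors by the invariance of Haar measure. It is therefore
enough to show that every maximizer $w$ is coherent.

For a unit vector $u$ and $r>0$ we have, using \eqref{eq:schur} in the second case,
\[
 F(\sqrt r\,u)=
 \begin{cases}
  r^pF(u)&\text{if }\Phi(x)=\pm x^p,\\
  rF(u)+d^{-1}r\log r&\text{if }\Phi(x)=x\log x .
 \end{cases}
\]
Thus $\sqrt r\,w$ maximizes $F$ on the sphere of radius $\sqrt r$. In terms of
$\Psi(r)=F(\sqrt r\,w)$, this reads
\begin{equation}\label{eq:optimal}
 F(y)\le\Psi(\norm y^2)\qquad\text{for all }y\in V_\lambda\setminus\{0\}.
\end{equation}
The same formulas show that $\Psi$ is smooth on $(0,\infty)$ and that $\Psi''(1)>0$.
Indeed, $\Psi''(1)=1/d$ for $x\log x$, while for the powers $\Psi''(1)=p(p-1)M$ and $M$ is
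nonzero with the sign of $p-1$.

Let $E=e^{tT_j/2}$. Lemma~\ref{lem:exchange} and \eqref{eq:optimal} give
\[
 \int_G\Psi(\norm{Ev_g}^2)\dd g=\int_GF(Ew_g)\dd g\le\int_G\Psi(\norm{Ew_g}^2)\dd g .
\]
Expand the outer terms by Lemma~\ref{lem:taylor}, cancel $C_j(t)$, divide by
$t^2\Psi''(1)/2$, and let $t\to0$. The result is
\[
 \int_G\ip{v_g}{T_jv_g}^2\dd g\le\int_G\ip{w_g}{T_jw_g}^2\dd g .
\]
Summing over $j$ and using \eqref{eq:moment}, we find
$|\mu(v_\lambda)|^2\le|\mu(w)|^2$. By Lemma~\ref{lem:uncertainty}, $w$ is coherent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Write $\sigma=\sum_i\alpha_i\proj{u_i}$ with unit vectors $u_i$ and positive numbers
$\alpha_i$ of sum one. Convexity of $\Phi$ and Theorem~\ref{thm:main} give
\[
 \int_G\Phi(Q_\sigma(g))\dd g\le\sum_i\alpha_iF(u_i)\le F(v_\lambda).
\]
Suppose that equality holds. Then $u_1$ is coherent, so $|\ip{v_h}{u_1}|=1$ for some $h$.
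Since $\Phi$ is strictly convex, the continuous functions $g\mapsto|\ip{v_g}{u_i}|^2$ all
coincide. Hence $|\ip{v_h}{u_i}|=1$ for every $i$, and $\sigma=\proj{v_h}$. The converse
is part of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The form \eqref{eq:Phi} of $\Phi$ enters through the scaling formulas for $F$, which make a
single direction $w$ optimal on all spheres at once. An arbitrary convex function has no
such formula, and we make no claim about that more general problem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCV}
A.~Botero, M.~Christandl, and P.~Vrana,
\emph{Large deviation principle for moment map estimation}, arXiv:2004.14504.

\bibitem{Carlen}
E.~A. Carlen, \emph{Some integral identities and inequalities for entire functions and
their application to the coherent state transform},
J. Funct. Anal. \textbf{97} (1991), 231--249.

\bibitem{DF}
R.~Delbourgo and J.~R. Fox, \emph{Maximum weight vectors possess minimal uncertainty},
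J. Phys. A \textbf{10} (1977), L233--L235.

\bibitem{Frank}
R.~L. Frank, \emph{Sharp inequalities for coherent states and their optimizers},
Adv. Nonlinear Stud. \textbf{23} (2023), 20220050.

\bibitem{FrankLieb}
R.~L. Frank and E.~H. Lieb, \emph{Sharp constants in several inequalities on the
Heisenberg group}, Ann. of Math. (2) \textbf{176} (2012), 349--381.

\bibitem{Helgason}
S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Knapp}
A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kulikov}
A.~Kulikov, \emph{Functionals with extrema at reproducing kernels},
Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{Lieb}
E.~H. Lieb, \emph{Proof of an entropy conjecture of Wehrl},
Comm. Math. Phys. \textbf{62} (1978), 35--41.

\bibitem{LiebGauss}
E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers},
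Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{LS2}
E.~H. Lieb and J.~P. Solovej, \emph{Proof of an entropy conjecture for Bloch coherent spin
states and its generalizations}, Acta Math. \textbf{212} (2014), 379--398.

\bibitem{LS}
E.~H. Lieb and J.~P. Solovej, \emph{Proof of the Wehrl-type entropy conjecture for
symmetric $SU(N)$ coherent states}, Comm. Math. Phys. \textbf{348} (2016), 567--578.

\bibitem{NRT}
F.~Nicola, F.~Riccardi, and P.~Tilli, \emph{An elementary approach to Wehrl-type entropy
bounds in quantitative form}, Proc. Lond. Math. Soc. \textbf{133} (2026),
doi:10.1112/plms.70182.

\bibitem{Perelomov}
A.~M. Perelomov, \emph{Coherent states for arbitrary Lie group},
Comm. Math. Phys. \textbf{26} (1972), 222--236.

\bibitem{Sugita}
A.~Sugita, \emph{Proof of the generalized Lieb--Wehrl conjecture for integer indices
larger than one}, J. Phys. A \textbf{35} (2002), L621--L626.

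\bibitem{Wehrl}
A.~Wehrl, \emph{On the relation between classical and quantum-mechanical entropy},
Rep. Math. Phys. \textbf{16} (1979), 353--358.

\bibitem{Zhang}
H.~Zhang, \emph{Wehrl-type entropy problem for compact connected semisimple Lie groups},
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
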